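\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\RR{\mathscr R}
\newcommand\CC{\mathscr C}
\newcommand\cA{\mathcal A}
\newcommand\bn{\mathbf n}
\newcommand\be{\mathbf e}
\newcommand\ee{\mathrm e}
\newcommand\Lam{\Lambda}
\DeclareMathOperator\wt{wt}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}

\title[An asymptotic James conjecture]{An asymptotic form of James's conjecture for quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 17B37, 13F60}
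\keywords{Quiver Hecke algebras, simple modules, decomposition numbers}

\begin{document}

\begin{abstract}
Kleshchev and Ram conjectured that the simple modules of a quiver Hecke algebra of finite type do not depend on the ground field. Williamson showed that this is false. We prove that their dimensions are nevertheless independent of the field up to a subexponential factor: a simple module of height $n$ has the same dimension in characteristic $p$ as in characteristic $0$ up to a factor $\ee^{o(n)}$, uniformly in the module and in $p$. For an arbitrary symmetrizable Cartan matrix we prove analogous results, within a fixed Demazure crystal, for the decomposition numbers of large convolution products, and for the dimensions of projective modules and the Cartan invariants of cyclotomic quiver Hecke algebras of large level.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

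\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable Cartan matrix with $I$ finite. The quiver Hecke algebras $\RR(\beta)$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro} categorify one half of the associated quantum group, and their cyclotomic quotients $\RR^\Lam(\beta)$ categorify its integrable highest weight modules \cite{KK}. Over any field $\F$, the simple modules $L_\F(b)$ are labelled by the crystal $B(\infty)$ \cite{LV}. Hu and Shi \cite{HS} found a closed formula for the graded dimension of $\RR^\Lam(\beta)$, in which the field plays no role. The corresponding questions for simple and projective modules are much harder. In symmetric type and characteristic $0$, with the geometric parameters, they are answered by canonical bases \cite{VV}. In positive characteristic they include the modular representation theory of the symmetric groups \cite{BK}.

By analogy with a conjecture of James \cite{Ja}, Kleshchev and Ram \cite{KR} conjectured that in finite type the characters of the simple modules are independent of $\F$. Williamson \cite{W1} gave a counterexample in type $A_5$, and later disproved James's conjecture itself \cite{W2}; see also \cite{Sp}. Independence does hold for fixed $\beta$ when $p$ is large enough (see \cite{KSt}), and for special families such as cluster monomials \cite{Mc}. These results leave open how much smaller a general simple module can become modulo a fixed prime as $\beta$ grows. Our first main result says that the loss is always subexponential. In finite type we take the defining polynomials $Q_{ij}$ over $\Z$, with coefficients $\pm1$.

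\begin{thm}\label{thmA}
Let $A$ be of finite type and let $\epsilon>0$. There is an $n_0$ such that, for every field $\F$ and every $b\in B(\infty)$ of height $n\ge n_0$,
$$
\ee^{-\epsilon n}\dim L_\Q(b)\le\dim L_\F(b)\le\dim L_\Q(b).
$$
More precisely, let $\pi(b)\in\N^m$ be the Lusztig datum of $b$ for a fixed reduced word of the longest Weyl group element. There is a convex, positively homogeneous function $\ell:\R^m\to\R$, independent of $\F$ and $\epsilon$, such that for $n\ge n_0$
$$
n!\,\ee^{\ell(\pi(b))}\le\dim L_\F(b)\le n!\,\ee^{\ell(\pi(b))+\epsilon n}.
$$
\end{thm}

The theorem has no exceptional modules or primes, and it includes the non-simply-laced types.

Our other results hold for arbitrary $A$. Let $\mathcal O$ be a discrete valuation ring with fraction field $K$ and residue field $\Bbbk$. Suppose that the $Q_{ij}$ are defined over $\mathcal O$ and have invertible leading coefficients. This covers both reduction modulo $p$ and specialization of parameters. Fix a Weyl group element $w$ and a reduced word for it, of length $m$. Each element $b$ of the Demazure crystal $B_w(\infty)$ has an extended Lusztig datum $\pi(b)\in\Z^m$ (Lemma \ref{labels}). The sets $B_w(\infty)$ exhaust $B(\infty)$, and in finite type the longest element gives all of it.

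Let $u_K,u_\Bbbk$ be non-negative functions on a lattice, and let $\mathcal P^\circ$ be the relative interior of the convex cone spanned by the support of $u_K$. We say that $u_K$ and $u_\Bbbk$ \emph{agree to exponential order} if, for every $\epsilon>0$ and every closed cone $\mathcal Q\subset\mathcal P^\circ\cup\{0\}$,
$$
u_K(t)\le u_\Bbbk(t)\le \ee^{\epsilon\|t\|}u_K(t)
$$
for all but finitely many lattice points $t\in\mathcal Q$. The functions in the next two theorems are extended by zero to the whole lattice.

\begin{thm}\label{thmB}
Let $M_{1,K},\dots,M_{r,K}$ be finite dimensional graded quiver Hecke modules over $K$, with reductions $M_{j,\Bbbk}$. For $\F\in\{K,\Bbbk\}$, $\bn\in\N^r$ and $b\in B_w(\infty)$, put
$$
u_\F(\bn,\pi(b))=\bigl[M_{1,\F}^{\circ n_1}\circ\cdots\circ M_{r,\F}^{\circ n_r}:L_\F(b)\bigr].
$$
If the vectors $\pi(b)$ occurring in the support of $u_K$ span $\R^m$, then $u_K$ and $u_\Bbbk$ agree to exponential order.
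\end{thm}

This applies to proper standard modules, and to Specht modules of Ariki--Koike algebras of large level (Subsection \ref{examples}).

Let $P^\Lam_\F(b)$ be the projective cover of $L_\F(b)$ over the cyclotomic quotient, or zero if $L_\F(b)$ does not factor through it. Combining our method with the level reduction of \cite{HS} gives the third main result.

\begin{thm}\label{thmC}
Let $\Lam$ range over $\bigoplus_i\N\Lam_i$ and $b,b'$ over $B_w(\infty)$. For each of
$$
u_\F(\Lam,\pi(b))=\dim P^\Lam_\F(b),\qquad
u_\F(\Lam,\pi(b),\pi(b'))=[P^\Lam_\F(b):L_\F(b')],
$$
the functions $u_K$ and $u_\Bbbk$ agree to exponential order.
\end{thm}

The error terms are not effective, and we prove Theorem \ref{thmA} only in finite type. Since $w$ is fixed in Theorems \ref{thmB} and \ref{thmC}, they concern large level and make no assertion about the symmetric groups.

The proofs have two steps. First we use positivity and graded self-duality to study multiplication by a fixed module far out along a generic ray of Lusztig data. It stabilizes to multiplication by a formal series, and this series does not depend on the field. The series records only those composition factors whose label is at bounded distance from the leading one. The second step shows that the remaining factors do not change the growth rate. For multiplicities this follows from concavity. For dimensions it rests on an extremal property of the exponential of a principal nilpotent element.

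Several tools come from elsewhere. The factorization in Subsection \ref{charts} is that of Kontsevich and Soibelman \cite{KS}, and our use of it is modelled on theta functions \cite{GHKK,DM}. The language of pointed elements is taken from \cite{Qin}. The growth functions are instances of Witt Nystr\"om's Chebyshev transform \cite{WN}, and we choose lattice points by the perturbation in Ekeland's variational principle \cite{Ek}. The facts about determinantial modules are due to Kashiwara, Kim, Oh and Park.

Section 2 collects those facts. In Section 3 we construct the formal series for an abstract positive basis and check that the simple modules form such a basis. Theorem \ref{thmA} is proved in Section 4, and Theorems \ref{thmB} and \ref{thmC} in Section 5.

\section{Preliminary}

We use the definitions of $\RR(\beta)$, $\RR^\Lam(\beta)$, the idempotents $e(\nu)$, the simple roots $\alpha_i$, the fundamental weights $\Lam_i$ and the form $(-|-)$ given in \cite[Section 2]{HS}. Modules are graded and finite dimensional. An $\RR(\beta)$-module has \emph{weight} $\beta$ and \emph{height} $|\beta|$. Composition multiplicities ignore grading shifts.

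The following facts are in \cite{KL,LV}. Simple modules are absolutely irreducible, and each has a unique self-dual shift. The graded character embeds the Grothendieck ring in the quantum shuffle algebra, with image independent of $\F$ and the $Q_{ij}$. We always identify classes with characters. If $M,M'$ have weights $\beta,\beta'$, then
\begin{equation}\label{dual}
(M\circ M')^*\cong q^{(\beta|\beta')}M'^*\circ M^*.
\end{equation}
We write $L(i)$ for the simple $\RR(\alpha_i)$-module, and $L(\tilde f_ib)$ is the head of $L(i)\circ L(b)$. The map
\begin{equation}\label{x0}
x_0:[M]\longmapsto\dim M/|\beta|!
\end{equation}
is a ring homomorphism on the Grothendieck ring at $q=1$.

Fix a reduced word $w=s_{i_1}\cdots s_{i_m}$. Put $w_{\le k}=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{\le k-1}\alpha_{i_k}$. Let $\be_1,\dots,\be_m$ be the standard basis of $\Z^m$, and put $\wt\pi=\sum_k\pi_k\beta_k$. The Demazure crystal $B_w(\infty)$ consists of the elements $\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_m}^{a_m}1$ \cite{Ka}.

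For a module $M$, let $\mathsf W(M)$ (resp.\ $\mathsf W^*(M)$) be the set of weights of initial (resp.\ final) segments of words $\nu$ with $e(\nu)M\ne0$. For $0\le j\le l\le m$, let $\CC_{l,j}$ be the category of modules $M$ such that $\mathsf W(M)$ lies in the cone spanned by $\beta_1,\dots,\beta_l$, and $\mathsf W^*(M)$ lies in the cone spanned by the positive roots other than $\beta_1,\dots,\beta_j$. It is closed under subquotients and convolution. Put $\CC_w=\CC_{m,0}$, and let $M^i_{l,j}$ be the determinantial module $\mathsf M(w_{\le l}\Lam_i,w_{\le j}\Lam_i)$.

\begin{thm}[Kashiwara--Kim--Oh--Park]\label{kkop}
The following hold for all $A$, $\F$ and $Q_{ij}$.
\begin{enumerate}
\item $M^i_{l,j}$ is a self-dual simple object of $\CC_{l,j}$. Its character is a unipotent quantum minor, and so is independent of $\F$ and the $Q_{ij}$.
\item Put $S_k=M^{i_k}_{k,k-1}$. For $\pi\in\N^m$, the module $S(\pi)=S_m^{\circ\pi_m}\circ\cdots\circ S_1^{\circ\pi_1}$ has a simple head, which occurs once in it. The self-dual shifts $L(\pi)$ of these heads are distinct and are all the self-dual simple objects of $\CC_w$. Moreover $M^i_{l,j}=L\bigl(\sum_{j<k\le l,\ i_k=i}\be_k\bigr)$.
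\item If $L\in\CC_{l,j}$ is simple of weight $\beta$, then $M^i_{l,j}\circ L$ is simple and isomorphic to $q^cL\circ M^i_{l,j}$ for some $c$. For $j=0$ we have $c=\varepsilon(\Lam_i+w_{\le l}\Lam_i|\beta)$, where $\varepsilon$ is a sign depending only on conventions.
\item There is a ring homomorphism $Q_w$ from the Grothendieck ring of all modules to the localization of the Grothendieck ring of $\CC_w$ at the classes $[M^i_{m,0}]$. It is the identity on $\CC_w$ and kills $[L(b)]$ for $b\notin B_w(\infty)$. For $b\in B_w(\infty)$, it sends $[L(b)]$ to some $[L(\pi)]$ times a Laurent monomial in $q$ and the $[M^i_{m,0}]$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[Sections 2 and 4]{KKOP1}, which builds on \cite{TW}. The commutation in (3) is proved in \cite[Section 5]{KKOP2} for $j=0$ and in \cite[Section 4]{KKOP3} in general. It implies simplicity by \cite{KP}, because determinantial modules are real and admit affinizations \cite[Section 3]{KKOP2}. For (4) see \cite[Sections 4 and 5]{KKOP2} and \cite[Section 3]{KKOP3}.

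\section{Positive bases and their generic expansions}

\subsection{Positive bases}\label{setting}

Let $\Gamma$ be a lattice with a skew-symmetric form $\lambda:\Gamma\times\Gamma\to\Z$. Let $D\subset\Gamma$ be a submonoid. We assume that there is a linear map $d\mapsto|d|\in\Z$ which is positive on $D\setminus\{0\}$ and has finite fibres on $D$. Put $\theta_d=\lambda(d,-)$. We also assume given non-empty open convex cones $C_+,C_-\subset\Gamma_\R$ such that
\begin{equation}\label{cones}
\theta_d>0\text{ on }C_+,\qquad\theta_d<0\text{ on }C_-\qquad(d\in D\setminus\{0\}).
\end{equation}

Let $\mathcal T$ be the algebra of series $\sum c_\pi X^\pi$, with $c_\pi\in\Q(v)$, whose support lies in finitely many translates of $-D$. Its product is given by $X^\pi X^\rho=v^{\lambda(\pi,\rho)}X^{\pi+\rho}$. The bar anti-involution fixes each $X^\pi$ and inverts $v$. An element is \emph{pointed at $\pi$} if it has the form $X^\pi+\sum_{d\in D\setminus\{0\}}c_dX^{\pi-d}$. Fix bar-invariant elements $Y^\pi$, pointed at $\pi$, with $Y^\pi Y^\rho=v^{\lambda(\pi,\rho)}Y^{\pi+\rho}$ for all $\pi,\rho\in\Gamma$. Fix also a $\Z[v^{\pm1}]$-subalgebra $\cA\subset\mathcal T$.

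\begin{dfn}
A \emph{positive basis} is a $\Z[v^{\pm1}]$-basis $(B_\pi)_{\pi\in\Gamma}$ of $\cA$ such that
\begin{enumerate}
\item $B_\pi$ is bar-invariant and pointed at $\pi$, and $B_0=1$;
\item the structure constants lie in $\N[v^{\pm1}]$;
\item $B_\pi=X^\pi$ for $\pi\in C_+$, and $B_\pi=Y^\pi$ for $\pi\in C_-$.
\end{enumerate}
\end{dfn}

\subsection{Expansion in a generic direction}\label{charts}

\begin{lem}
There is a $G\in\mathcal T$, pointed at $0$, with $\overline G=G^{-1}$ and $GX^\pi G^{-1}=Y^\pi$ for all $\pi$.
\end{lem}

\begin{proof}
Fix $\rho\in C_+\cap\Gamma$. For $d\in D\setminus\{0\}$ we have
$$
X^{-d}X^\rho-X^\rho X^{-d}=(v^{-\theta_d(\rho)}-v^{\theta_d(\rho)})X^{\rho-d}\ne0.
$$
By recursion on $|d|$, the equation $GX^\rho=Y^\rho G$ therefore has a unique solution pointed at $0$. Since $\overline G^{\,-1}$ is also a solution, it equals $G$. The element $Z=G^{-1}Y^\pi G$ is pointed at $\pi$ and satisfies $ZX^\rho=v^{2\lambda(\pi,\rho)}X^\rho Z$. By \eqref{cones}, this forces $Z=X^\pi$.
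\end{proof}

For $g\in\Gamma_\R$, recursion on $|d|$ gives a unique factorization $G=G_gG'_g$ into elements pointed at $0$, where $G_g-1$ involves only $X^{-d}$ with $\theta_d(g)<0$, and $G'_g-1$ only $X^{-d}$ with $\theta_d(g)\ge0$. The elements of each kind form a bar-stable group, so uniqueness gives $\overline{G_g}=G_g^{-1}$. The coefficient of $X^{-d}$ in $G_g$ depends only on the signs of the $\theta_{d'}(g)$ with $|d'|\le|d|$. We have $G_g=1$ on $C_+$ and $G_g=G$ on $C_-$.

Call a function $\Gamma\to\Q(v)$ \emph{finite} if it takes finitely many values. Call it \emph{$d$-small} if it is finite and $\theta_d$ is bounded on its support. The $d$-small functions are closed under sums, translations and multiplication by $v^{\pm\theta_d(\pi)}$. The product of a $d$-small and a $d'$-small function is $(d+d')$-small.

\begin{lem}\label{J}
For fixed $\sigma\in\Gamma$, the coefficients of $X^{-d}$ in $J=G_\pi^{-1}G_{\pi+\sigma}$ and in $J^{-1}$ are $d$-small functions of $\pi$.
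\end{lem}

\begin{proof}
They are finite because they depend on finitely many signs. If $X^{-d}$ occurs in $J$, then $d=d'+d''$ with $\theta_{d'}(\pi)\le0$ and $\theta_{d''}(\pi+\sigma)\le0$. As there are finitely many such $d''$, this bounds $\theta_d(\pi)$ above. The second expression $J=G'_\pi(G'_{\pi+\sigma})^{-1}$ bounds it below in the same way. The argument for $J^{-1}$ is identical.
\end{proof}

Let $(B_\pi)$ be a positive basis, and write
$$
A_\pi:=G_\pi^{-1}B_\pi G_\pi=\sum_{d\in D}a_d(\pi)X^{\pi-d}.
$$
Each $a_d(\pi)$ is bar-invariant, and $a_0=1$. For $d\ne0$, the function $a_d$ vanishes on $C_+\cup C_-$.

\begin{prop}\label{small}
The function $a_d$ is $d$-small. In particular, $a_d(\pi)=0$ whenever $|\theta_d(\pi)|$ is sufficiently large.
\end{prop}

\begin{proof}
Write
\begin{equation}\label{prod}
B_\pi B_\rho=\sum_{d\in D}v^{\lambda(\pi,\rho-d)}\gamma_d(\pi,\rho)B_{\pi+\rho-d},
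\end{equation}
so that $\gamma_d(\pi,\rho)\in\N[v^{\pm1}]$ and $\gamma_0=1$. We prove by induction on $|d|$ that $a_d$ is $d$-small and that $\gamma_d(-,\rho)$ is finite for each $\rho\in\Gamma$. Let $d\ne0$, and fix $\rho$.

Write $G_\pi^{-1}B_\rho G_\pi=\sum y_{d'}(\pi)X^{\rho-d'}$. Each $y_{d'}$ is finite. For $\sigma=\rho-d'$ and $J=G_\pi^{-1}G_{\pi+\sigma}$, write
$$
G_\pi^{-1}B_{\pi+\sigma}G_\pi=JA_{\pi+\sigma}J^{-1}=\sum_{d''}\tilde a_{d',d''}(\pi)X^{\pi+\sigma-d''}.
$$
In expanding this product, a term $X^{-d_1}$ of $J^{\pm1}$ contributes $v^{\mp\theta_{d_1}(\pi)}$ times a power of $v$ that is independent of $\pi$. So Lemma \ref{J} and the induction hypothesis show that $\tilde a_{d',d''}(\pi)-a_{d''}(\pi+\sigma)$ is $d''$-small whenever $|d''|\le|d|$.

Conjugate \eqref{prod} by $G_\pi$, take the coefficient of $X^{\pi+\rho-d}$, and divide by $v^{\lambda(\pi,\rho-d)}$. We obtain
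$$
\sum_{d'+d''=d}v^{-\theta_{d''}(\pi+\rho-d')}a_{d''}(\pi)y_{d'}(\pi)
=\sum_{d'+d''=d}v^{-\theta_{d''}(\pi)}\tilde a_{d',d''}(\pi)\gamma_{d'}(\pi,\rho).
$$
By induction, the terms with $d''\ne d$ on the left are finite, as are those with $d''\ne0,d$ on the right. Put $\theta=\theta_d$ and
$$
\kappa(\pi,\rho)=v^{-\theta(\pi+\rho)}a_d(\pi)-v^{-\theta(\pi)}a_d(\pi+\rho).
$$
It follows that $\gamma_d(-,\rho)-\kappa(-,\rho)$ is finite, for every $\rho$.

Now $\kappa(\pi+\rho,-\rho)=-\kappa(\pi,\rho)$. Hence $\gamma_d(\pi,\rho)+\gamma_d(\pi+\rho,-\rho)$ is a finite function of $\pi$. Both summands lie in $\N[v^{\pm1}]$, so each of them is finite. Thus $\gamma_d(-,\rho)$ and $\kappa(-,\rho)$ are finite.

Choose $\rho_\pm\in C_\pm\cap\Gamma$ and let $\rho$ be one of them. Then $a_d(\pi+k\rho)=0$ for large $k$. Iterating the definition of $\kappa$ gives the finite sum
\begin{equation}\label{tele}
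a_d(\pi)=v^{\theta(\pi)}\sum_{k\ge0}v^{(2k+1)\theta(\rho)}\kappa(\pi+k\rho,\rho).
\end{equation}
Let $P\in\Z[v^{\pm1}]$ be a non-zero bar-invariant common denominator of the values of $\kappa(-,\rho_\pm)$. Then $Pa_d(\pi)$ is a bar-invariant Laurent polynomial. Taking $\rho=\rho_+$ in \eqref{tele} shows that its exponents are at least $\theta(\pi)-c$, for a constant $c$. Taking $\rho=\rho_-$ shows that they are at most $\theta(\pi)+c$. Bar-invariance now gives $a_d(\pi)=0$ for $|\theta(\pi)|>c$. For $|\theta(\pi)|\le c$ and $\rho=\rho_+$, only a bounded range of $k$ contributes to \eqref{tele}. So $a_d$ is finite, and the induction is complete.
\end{proof}

Call $g\in\Gamma_\R\setminus\{0\}$ \emph{generic} if $\theta_d(g)\ne0$ for all $d\in D\setminus\{0\}$. By \eqref{cones}, this excludes only countably many hyperplanes. Put $\cA_1=\R\otimes_{\Z[v^{\pm1}]}\cA$, where $v\mapsto1$.

\begin{cor}\label{chart}
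Let $g$ be generic. There is a ring homomorphism
$$
\phi_g:f\longmapsto\sum_\sigma f^g_\sigma z^\sigma
$$
from $\cA_1$ to the commutative ring of real series supported in finitely many translates of $-D$, with the following properties for every positive basis $(B_\pi)$ of $\cA$.
\begin{enumerate}
\item Fix $f$ and $\sigma$. If $\pi_N\in\Gamma$ and $\pi_N/N\to g$, then for large $N$ the coefficient of $B_{\pi_N+\sigma}$ in $B_{\pi_N}f$ is $f^g_\sigma$.
\item $\phi_g(B_\rho)-z^\rho$ has non-negative coefficients.
\end{enumerate}
\end{cor}

\begin{proof}
Write $G_g^{-1}B_\rho G_g=\sum y_dX^{\rho-d}$ and fix $d$. For non-zero $d'\in D$ with $|d'|\le|d|$, the number $\theta_{d'}(\pi_N)$ tends to infinity with the sign of $\theta_{d'}(g)$. Let $\pi'$ be $\pi_N$, or $\pi_N+\rho-d'$ with $d'\in D$ and $|d'|\le|d|$. For large $N$, Proposition \ref{small} gives $G_g^{-1}B_{\pi'}G_g\equiv X^{\pi'}$ modulo terms $X^{\pi'-d''}$ with $|d''|>|d|$. Conjugating \eqref{prod} by $G_g$ therefore yields
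$$
y_d=\gamma_d(\pi_N,\rho)\in\N[v^{\pm1}].
$$
So $f\mapsto G_g^{-1}fG_g$ can be specialized at $v=1$ on $\cA$. This defines $\phi_g$ without reference to the basis, and proves (1) and (2).
\end{proof}

\subsection{The basis of simple modules}

We return to the notation of Section 2. Put $\Gamma=\Z^m$, and define $\lambda$ by $\lambda(\be_j,\be_l)=(\beta_j|\beta_l)$ for $j<l$. Put $\mu_k=w_{\le k}\Lam_{i_k}$ and
$$
\pi_k^+=\sum_{j\le k,\ i_j=i_k}\be_j,\qquad
\pi_k^-=\sum_{j\ge k,\ i_j=i_k}\be_j,\qquad
\eta_k(\pi)=-\sum_{j\le k}\pi_j(\beta_j|\mu_k).
$$
Each of the families $(\pi_k^+)$ and $(\pi_k^-)$ is a basis of $\Gamma$. Let $C_\pm$ be the interior of the cone spanned by the $\pi_k^\pm$. The $\eta_k$ are linearly independent, because $(\beta_k|\mu_k)\ne0$. So we may take
$$
D=\{d\in\Gamma\mid\wt d=0,\ \eta_k(d)\ge0\text{ for all }k\},\qquad|d|=\sum_k\eta_k(d).
$$
The identities $w_{\le j-1}\Lam_i-w_{\le j}\Lam_i=\delta_{i,i_j}\beta_j$ and $(\beta_j|w_{\le j-1}\Lam_i+w_{\le j}\Lam_i)=0$ give
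\begin{equation}\label{lam}
\lambda(\be_j,\pi_k^+)=\begin{cases}-(\beta_j|\Lam_{i_k}+\mu_k),&j\le k,\\-(\beta_j|\Lam_{i_k}-\mu_k),&j>k.\end{cases}
\end{equation}
Thus $\theta_d(\pi_k^+)=2\eta_k(d)$ for $d\in D$.

Put $\delta_i=\sum_{i_j=i}\be_j$. If $k$ is the last occurrence of the letter $i$, then $\pi_k^+=\delta_i$ and $(\beta_j|\mu_k)=0$ for $j>k$. Hence $\eta_k(d)=0$ and $\theta_d(\delta_i)=0$ for $d\in D$. The vectors $\pi_k^-$ are the non-zero $\delta_i$, together with the $\delta_{i_j}-\pi_j^+$ for those $j$ which are not last occurrences. This proves \eqref{cones}.

Put $v=q^{\varepsilon/2}$. For $\pi\in\N^m$ put $B_\pi=q^{-(\wt\pi|\wt\pi)/4}[L(\pi)]$. By \eqref{dual}, the map which fixes every $B_\pi$ and inverts $v$ is an anti-involution. By Theorem \ref{kkop}(3), each $B_{\delta_i}$ commutes with each $B_\pi$ up to a power of $v$. Let $\cA$ be the Grothendieck ring of $\CC_w$ with $v$ adjoined and the $B_{\delta_i}$ inverted.

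\begin{prop}\label{isbasis}
The $B_\pi$ extend to a positive basis of $\cA$, for a suitable embedding $\cA\subset\mathcal T$ and suitable elements $Y^\pi$. The ring $\cA$, the embedding and the $Y^\pi$ are independent of $\F$ and the $Q_{ij}$.
\end{prop}

\begin{proof}
For a non-zero module $M$ put $\eta_k(M)=\max\{-(\gamma|\mu_k)\mid\gamma\in\mathsf W^*(M)\}$. By the shuffle formula this is additive under convolution, and it does not increase on subquotients. The functional $-(-|\mu_k)$ is non-negative on $\beta_1,\dots,\beta_k$ and non-positive on the other positive roots. Since $S_j\in\CC_{j,j-1}$, we get $\eta_k(S_j)=\eta_k(\be_j)$. By Frobenius reciprocity, $\sum_{j\le k}\pi_j\beta_j\in\mathsf W^*(L(\pi))$. Hence
$$
\eta_k(L(\pi))=\eta_k(S(\pi))=\eta_k(\pi).
$$
So every composition factor of $S(\pi)$ has its label in $\pi-D$. It follows that $B_\pi B_\rho$ is a power of $v$ times $B_{\pi+\rho}$, plus terms $B_{\pi+\rho-d}$ with $d\in D\setminus\{0\}$. In particular $B_{\delta_i}B_\pi\in v^\Z B_{\pi+\delta_i}$, by Theorem \ref{kkop}(3). As $\sum_i\delta_i=(1,\dots,1)$, this rule and bar-invariance define $B_\pi$ for all $\pi\in\Gamma$. We obtain a basis of $\cA$ with the same triangularity, and with structure constants in $\N[v^{\pm1}]$.

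Complete $\Q(v)\otimes\cA$ by allowing series in the $B_\pi$ supported in finitely many translates of $-D$. Every $B_\pi$ becomes invertible. By Theorem \ref{kkop}(3) and \eqref{lam}, the $B_{\pi_k^+}$ commute according to the form $\lambda$. Let $X^\pi$ be the bar-invariant Laurent monomials in them. The leading coefficient of $X^\pi$ is a bar-invariant power of $v$, so $X^\pi$ equals $B_\pi$ plus lower terms. This identifies the completion with $\mathcal T$ and makes $B_\pi$ pointed at $\pi$.

We have $L(\pi_k^+)=M^{i_k}_{k,0}$ and $L(\pi_k^-)=M^{i_k}_{m,k-1}$. Apply Theorem \ref{kkop}(3) along the chains $\CC_{1,0}\subset\CC_{2,0}\subset\cdots$ and $\CC_{m,m-1}\subset\CC_{m,m-2}\subset\cdots$. It shows that the members of either family commute up to shift, and that all their convolution products are simple. Let $Y^\pi$ be the bar-invariant Laurent monomials in the $B_{\pi_k^-}$. Their leading terms show that they multiply according to $\lambda$. Simplicity gives $B_\pi=X^\pi$ on $C_+$ and $B_\pi=Y^\pi$ on $C_-$.

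Finally, the classes $[S(\pi)]$ and $B_{\pi_k^\pm}$ are independent of $\F$ and the $Q_{ij}$. By the triangularity above, they determine $\cA$, its completion, the $X^\pi$ and the $Y^\pi$.
\end{proof}

We write $B_\pi^\F$ when the field matters. The proof shows that reduction from $K$ to $\Bbbk$ gives
\begin{equation}\label{red}
B^K_\pi\in B^\Bbbk_\pi+\sum_{d\in D\setminus\{0\}}\N[v^{\pm1}]B^\Bbbk_{\pi-d}.
\end{equation}
From now on we specialize $v=1$. For $b\in B_w(\infty)$, define $\pi_\F(b)$ by $Q_w[L_\F(b)]=B^\F_{\pi_\F(b)}$.

\begin{lem}\label{labels}
The homomorphism $Q_w$ is independent of $\F$ and the $Q_{ij}$. The map $\pi_\F$ is injective, and $\pi_K=\pi_\Bbbk$.
\end{lem}

\begin{proof}
The shuffle formula shows that
$$
\Psi[M]=\sum_{a\in\N^m}\dim\bigl(e(i_1^{a_1}\cdots i_m^{a_m})M\bigr)\prod_k\frac{t_k^{a_k}}{a_k!}
$$
defines a ring homomorphism to $\Q[t_1,\dots,t_m]$. By \cite[I, Section 3.2]{KL} and the string property of Demazure crystals \cite{Ka}, we have $\Psi[L(b)]=0$ for $b\notin B_w(\infty)$. For $b\in B_w(\infty)$, the lexicographically largest exponent in $\Psi[L(b)]$ is the string parameter of $b$. Hence $Q_w$ factors through the image of $\Psi$, which is a domain of transcendence degree at most $m$. The image of $Q_w$ has transcendence degree $m$, so $\ker Q_w=\ker\Psi$. This gives the injectivity of $\pi_\F$. It also shows that $Q_wf$ is the unique fraction $f'/f''$, with $f',f''$ classes from $\CC_w$, such that $\Psi(f''f-f')=0$. This description does not involve $\F$ or the $Q_{ij}$.

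Comparing leading exponents under $\Psi$, we see that $L_\Bbbk(b)$ occurs in the reduction of $L_K(b)$. So $\pi_\Bbbk(b)\in\pi_K(b)-D$ by \eqref{red}. Also by \eqref{red}, $\pi_K$ and $\pi_\Bbbk$ have the same image on the finite set of $b$ of a given weight. Summing $|\pi_K(b)-\pi_\Bbbk(b)|$ over this set gives $0$, so $\pi_K=\pi_\Bbbk$.
\end{proof}

We write $\pi(b)$ for this common value. For $L(b)\in\CC_w$ it is the label in Theorem \ref{kkop}(2), that is, the Lusztig datum.

\section{Dimensions of simple modules}

\subsection{Minimal characters}

Let $(B_\pi)$ be a positive basis in the setting of Subsection \ref{setting}. A \emph{positive character} is an algebra homomorphism $x:\cA_1\to\R$ with $x(B_\pi)>0$ for all $\pi$. It is \emph{minimal} if the only positive character $x'$ with $x'(B_\pi)\le x(B_\pi)$ for all $\pi$ is $x$ itself.

For a positive character $x$, the function $s(\pi)=\log x(B_\pi)$ is subadditive on $\Gamma$. By Fekete's lemma, $\ell(\pi)=\lim s(N\pi)/N$ extends to a convex, positively homogeneous function $\ell:\Gamma_\R\to\R$, and
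\begin{equation}\label{fekete}
0\le s(\pi)-\ell(\pi)=o(\|\pi\|).
\end{equation}

\begin{prop}\label{lower}
If $x$ is minimal for $(B_\pi)$, then $x(B'_\rho)\ge\ee^{\ell(\rho)}$ for every positive basis $(B'_\pi)$ of $\cA$ and every $\rho\in\Gamma$.
\end{prop}

\begin{proof}
Let $g$ be generic, and choose a linear function $\xi\le\ell$ with $\xi(g)=\ell(g)$. For $\epsilon>0$, let $\pi_N\in\Gamma$ minimize
$$
s(\pi)-\xi(\pi)+\epsilon\|\pi-Ng\|.
$$
By \eqref{fekete}, $s-\xi\ge0$ and the minimum is $o(N)$. So $\pi_N/N\to g$. The minimizing property gives
$$
s(\pi_N+\sigma)-s(\pi_N)\ge\xi(\sigma)-\epsilon\|\sigma\|\qquad(\sigma\in\Gamma).
$$
Let $f=B_\rho$ and let $T\subset\Gamma$ be finite. Apply $x$ to $B_{\pi_N}f$, and keep only the terms $B_{\pi_N+\sigma}$ with $\sigma\in T$. For large $N$, Corollary \ref{chart}(1) gives
$$
x(f)\ge\sum_{\sigma\in T}f^g_\sigma\,\ee^{\xi(\sigma)-\epsilon\|\sigma\|}.
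$$
Let $\epsilon\to0$ and let $T$ exhaust $\Gamma$. We find that $x'(f):=\sum_\sigma f^g_\sigma\ee^{\xi(\sigma)}$ converges absolutely for all $f\in\cA_1$. It defines a positive character with $x'(B_\rho)\le x(B_\rho)$ for all $\rho$. By minimality, $x'=x$.

The map $\phi_g$ does not depend on the basis. So Corollary \ref{chart}(2), applied to $(B'_\pi)$, gives $x(B'_\rho)=x'(B'_\rho)\ge\ee^{\xi(\rho)}$. Now let $g\to\rho$ through generic vectors. The linear functions $\xi\le\ell$ form a bounded set, so $\xi(\rho)\to\ell(\rho)$.
\end{proof}

\subsection{The dimension character}

Let $A$ be of finite type and let $w$ be the longest element, so that $\CC_w$ contains all modules. Let $\mathsf N$ be the maximal unipotent subgroup of the split real group of type $A$. Its Lie algebra $\mathfrak n$ has Chevalley generators $E_i$. A class $[M]$ gives the functional $E_{\nu_n}\cdots E_{\nu_1}\mapsto\dim e(\nu)M$ on $U(\mathfrak n)$. This identifies the real Grothendieck ring at $q=1$ with $\R[\mathsf N]$, and $\cA_1$ with a localization of it. Under this identification:
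\begin{itemize}
\item the positive character $x_0$ of \eqref{x0} is the point $\exp(E)$, where $E=\sum_iE_i$;
\item the classes $\chi_i=[L(i)]$ are the coordinates on the abelianization of $\mathsf N$;
\item the $B_{\pi_k^+}$ are the flag minors attached to our reduced word.
\end{itemize}
We use the classical fact that these $m$ minors map the locus where none of them vanishes isomorphically onto a torus \cite{BZ,BFZ}.

\begin{prop}\label{minimal}
The character $x_0$ is minimal for the basis of simple modules.
\end{prop}

\begin{proof}
Choose a dominant weight $\Lam\ne0$ with $(\Lam|\alpha_i)$ independent of $i$. Write $\Lam=\sum_il_i\Lam_i$ and $\Lam-w\Lam=\sum_im_i\alpha_i$, so that all $m_i>0$. Put
$$
\Delta=\prod_iB_{\delta_i}^{\,l_i},\qquad\Theta=\sum_im_i\log\chi_i-\log\Delta.
$$
Every positive character is a point of the above torus with positive coordinates. Each $\chi_i$ is a Laurent polynomial in these coordinates. Its coefficients are non-negative, by Corollary \ref{chart}(2) with $g\in C_+$. Since $\Delta$ is a monomial, $\Theta$ is a convex function of the logarithms of the coordinates.

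We claim that $x_0$ is a critical point of $\Theta$. Let $\mathsf v_+$ and $\mathsf v_-$ be highest and lowest weight vectors of $V(\Lam)$, and let $\mathsf v^*$ take the coefficient of $\mathsf v_+$. Up to a scalar, $\Delta(x)=\langle\mathsf v^*,x\mathsf v_-\rangle$. Complete $E$ to a principal $\mathfrak{sl}_2$-triple $(E,H,F)$ with $\alpha_i(H)=2$ for all $i$. By the choice of $\Lam$, the invariant form identifies $\Lam$ with a multiple of $H$. The vectors $\mathsf v_\pm$ are the extremal vectors of one irreducible $\mathfrak{sl}_2$-submodule. So $\exp(E)\mathsf v_-$ is a non-zero multiple of $\exp(F)\mathsf v_+$. For $y\in\mathfrak n$, the derivative of $\Delta(\exp(ty)x_0)$ at $t=0$ is therefore proportional to
$$
\langle\mathsf v^*,y\exp(F)\mathsf v_+\rangle=\langle\mathsf v^*,(\ee^{-\operatorname{ad}F}y)\mathsf v_+\rangle,
$$
and hence to
$$
(H\,|\,\ee^{-\operatorname{ad}F}y)=(H+2F\,|\,y).
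$$
This vanishes for $y\in[\mathfrak n,\mathfrak n]$, as do the derivatives of the $\chi_i$. Moreover $\Theta$ is invariant under conjugation by the positive maximal torus. The tangent space to the orbit of $x_0$ maps onto $\mathfrak n/[\mathfrak n,\mathfrak n]$. The claim follows, and by convexity $x_0$ is a global minimum of $\Theta$.

Now let $x'$ be a positive character with $x'(B_\pi)\le x_0(B_\pi)$ for all $\pi$. Both $\Delta$ and $\Delta^{-1}$ are basis elements, so $x'(\Delta)=x_0(\Delta)$. Also $x'(\chi_i)\le x_0(\chi_i)=1$. Since $\Theta(x')\ge\Theta(x_0)$, we must have $x'(\chi_i)=1$ for all $i$. Thus $x'$ and $x_0$ agree on every monomial in the $\chi_i$. Such a monomial is a non-negative combination of the $B_\pi$, so they agree on every $B_\pi$ that occurs in it. Every simple module is a composition factor of a convolution product of the $L(i)$. Hence $x'=x_0$.
\end{proof}

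\noindent\textbf{Proof of Theorem \ref{thmA}.}
Let $\ell$ be the function attached to $x_0$ and the basis $(B^\Q_\pi)$. Simple modules are absolutely irreducible, so we may assume that $\F$ is a prime field. For $\F=\F_p$ we take $\mathcal O=\Z_{(p)}$. By Propositions \ref{isbasis}, \ref{lower} and \ref{minimal},
$$
\dim L_\F(b)=n!\,x_0(B^\F_{\pi(b)})\ge n!\,\ee^{\ell(\pi(b))}.
$$
By \eqref{red} and \eqref{fekete}, and since $\|\pi(b)\|=O(n)$,
$$
\dim L_\F(b)\le\dim L_\Q(b)\le n!\,\ee^{\ell(\pi(b))+o(n)}.
$$
The error term comes from the basis over $\Q$ alone, so it is uniform in $\F$.\qed

\section{Decomposition numbers and Cartan invariants}

\subsection{Multiplicities in large products}

We return to the setting of Subsection \ref{setting}. Let $(B_\pi)$ and $(B'_\pi)$ be positive bases of $\cA$, and assume that the first has a positive character. Let $f_1,\dots,f_r\in\cA_1$ have non-negative coefficients in both bases. For $\bn\in\N^r$ write
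$$
f_1^{n_1}\cdots f_r^{n_r}=\sum_\pi u(\bn,\pi)B_\pi=\sum_\pi u'(\bn,\pi)B'_\pi.
$$
Positivity gives $u(t+t')\ge u(t)u(t')$, so the support $\Sigma$ of $u$ is a monoid. Let $\Z\Sigma$, $V$ and $\mathcal P$ be the group, the vector space and the convex cone that it spans. Let $\mathcal P^\circ$ be the interior of $\mathcal P$ in $V$. For $t\in\mathcal P$ put
$$
\Phi(t)=\sup\Bigl\{\sum_ic_i\log u(t_i)\Bigm|t=\sum_ic_it_i,\ c_i\ge0,\ t_i\in\Sigma\Bigr\}.
$$
Applying the positive character and using \eqref{fekete}, we see that $\log u$ is bounded above by a linear function. So $\Phi$ is finite, concave and positively homogeneous, and $\log u\le\Phi$.

\begin{lem}\label{super}
Let $\mathcal Q\subset\mathcal P^\circ\cup\{0\}$ be a closed cone. All but finitely many $t\in\mathcal Q\cap\Z\Sigma$ lie in $\Sigma$, and $\log u(t)=\Phi(t)+o(\|t\|)$ on this set.
\end{lem}

\begin{proof}
Fix $t_0\in\mathcal P^\circ$ and $\epsilon>0$. Choose an expression $t_0=\sum c_it_i$ with $\sum c_i\log u(t_i)>\Phi(t_0)-\epsilon$. As $t_0$ is interior, it also has an expression with strictly positive coefficients whose terms generate $\Z\Sigma$. Mixing in a small multiple of it, we may assume that all $c_i>0$ and that the $t_i$ generate $\Z\Sigma$.

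Every $t\in\Z\Sigma$ with $\|t-Nt_0\|\le\delta N$ then equals $\sum k_it_i$ for integers $k_i=Nc_i+O(\delta N+1)$. For small $\delta$ and large $N$ these are positive, and
$$
\log u(t)\ge\sum k_i\log u(t_i)\ge\Phi(t)-2\epsilon N,
$$
because $\Phi$ is continuous on $\mathcal P^\circ$. Compactness of the unit sphere of $\mathcal Q$ finishes the proof.
\end{proof}

\begin{prop}\label{upper}
Suppose that the projection of $V$ to $\Gamma_\R$ contains a generic vector. Then $u'$ is supported in $\Z\Sigma$, and $\log u'\le\Phi$ on $\mathcal P^\circ$.
\end{prop}

\begin{proof}
At almost every $t_0=(\bn_0,g)\in\mathcal P^\circ$, the vector $g$ is generic and $\Phi$ is differentiable. Fix such a point, and let $\zeta:V\to\R$ be the derivative there. Then $\zeta\ge\Phi$ and $\zeta(t_0)=\Phi(t_0)$. Put $U=\log u-\zeta\le0$.

Given $\epsilon>0$, differentiability and Lemma \ref{super} provide a $\delta>0$ such that
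$$
U(t)\ge-\tfrac\epsilon2\|t-Nt_0\|-o(N)\qquad(t\in\Z\Sigma,\ \|t-Nt_0\|\le\delta N).
$$
Let $t_N$ minimize $U(t)+\epsilon\|t-Nt_0\|$ on this set. The minimum is bounded above, so $\|t_N-Nt_0\|=o(N)$. Hence, for fixed $\tau\in\Z\Sigma$ and large $N$,
\begin{equation}\label{ratio}
u(t_N-\tau)\ge u(t_N)\,\ee^{-\zeta(\tau)-\epsilon\|\tau\|}.
\end{equation}

Fix $j$, and put $\tau_\sigma=(\be_j,\sigma)$. If $(f_j)^g_\sigma>0$, then Corollary \ref{chart}(1) shows that $t_N+\tau_\sigma\in\Sigma$ for large $N$. So $\tau_\sigma\in\Z\Sigma$. For a finite set $T$ of such $\sigma$ and large $N$, the same corollary gives
$$
u(t_N)\ge\sum_{\sigma\in T}(f_j)^g_\sigma\,u(t_N-\tau_\sigma).
$$
Insert \eqref{ratio}, let $\epsilon\to0$, and enlarge $T$. We get
\begin{equation}\label{subprob}
\sum_\sigma(f_j)^g_\sigma\,\ee^{-\zeta(\be_j,\sigma)}\le1,
\end{equation}
where the sum runs over the support of $\phi_g(f_j)$.

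By Corollary \ref{chart}(2) for the second basis, $u'(\bn,\pi)$ is at most the coefficient of $z^\pi$ in $\prod_j\phi_g(f_j)^{n_j}$. This coefficient vanishes unless $(\bn,\pi)\in\Z\Sigma$. In that case it is at most $\ee^{\zeta(\bn,\pi)}$, by \eqref{subprob}. Thus $\log u'\le\zeta$.

Finally, let $t_0$ tend to a given $t\in\mathcal P^\circ$. The derivatives of a concave function are locally bounded in the interior of its domain, so $\zeta(t)\to\Phi(t)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmB}.}
Take $B=B^K$ and $B'=B^\Bbbk$. The map \eqref{x0}, restricted to $\CC_w$, extends to a positive character of $\cA_1$. By Lemma \ref{labels}, the elements $f_j=Q_w[M_{j,K}]=Q_w[M_{j,\Bbbk}]$ are non-negative in both bases, and they give $u=u_K$ and $u'=u_\Bbbk$. We have $u_K\le u_\Bbbk$ by \eqref{red}. By Proposition \ref{upper}, both functions vanish outside $\Z\Sigma$. On $\mathcal Q\cap\Z\Sigma$, Proposition \ref{upper} and Lemma \ref{super} give
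$$
\log u_\Bbbk(t)\le\Phi(t)=\log u_K(t)+o(\|t\|),
$$
as required.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmC}.}
Consider the following sum, which is finite in each weight:
$$
c_\Lam=\sum_{b,b'}[P_\F^\Lam(b):L_\F(b')]\;[L_\F(b)]\otimes[L_\F(b')].
$$
Its coefficient on a pair of words $\mu\otimes\nu$ of weight $\beta$ is $\dim e(\nu)\RR^\Lam(\beta)e(\mu)$. By \cite[Theorem 1.1]{HS}, it is independent of $\F$. The level reduction formula \cite[Theorem 4.5]{HS} expresses this dimension for $\Lam+\Lam'$ as a sum, over pairs of shuffles, of products of the dimensions for $\Lam$ and $\Lam'$. In our notation it says that
$$
c_{\Lam+\Lam'}=c_\Lam c_{\Lam'}.
$$

Suppose that $b\in B_w(\infty)$ and $P^\Lam_\F(b)\ne0$. Then some $e(i_1^{a_1}\cdots i_m^{a_m})$ acts non-trivially on $L_\F(b)$, and so is non-zero in the cyclotomic quotient. The corresponding monomial in the Chevalley generators therefore does not kill the highest weight vector of $V(\Lam)$ \cite{KK}. By local nilpotence, this leaves finitely many $a$, and hence finitely many $b$. So the elements
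$$
(Q_w\otimes x_0)(c_{\Lam_i})\in\cA_1,\qquad(Q_w\otimes Q_w)(c_{\Lam_i})\in\cA_1\otimes\cA_1
$$
are defined.

Apply the preceding proof with the first family as the $f_j$. The resulting multiplicities are $\dim P^\Lam_\F(b)/n!$, where $n$ is the height of $b$. Every $\pi\in\N^m$ occurs in their support for large $\Lam$, so the hypothesis of Proposition \ref{upper} holds. The factor $n!$ is the same for both fields, and the first assertion follows.

For the second family use $\Gamma\oplus\Gamma$, $\lambda\oplus\lambda$, $D\times D$ and $C_\pm\times C_\pm$. The elements $B^\F_\pi\otimes B^\F_{\pi'}$ form a positive basis of $\cA\otimes\cA$, with positive character $x_0\otimes x_0$. The multiplicities are now the Cartan invariants. For $\pi\in C_+\cap\Gamma$, the generic vector $(\pi,\pi)$ occurs in their support for large $\Lam$. So the same argument applies.\qed

\subsection{Two examples}\label{examples}

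\begin{examp}
Take the modules $S_1,\dots,S_m$ in Theorem \ref{thmB}. The spanning hypothesis holds because $[S(\pi):L(\pi)]=1$. So the decomposition numbers $[S(\sigma):L(\pi)]$ of the proper standard modules over $K$ and over $\Bbbk$ agree to exponential order. In finite type, the Kleshchev--Ram conjecture is equivalent to the exact equality of these numbers.
\end{examp}

\begin{examp}
Let $A$ be of type $A_{e-1}^{(1)}$ and let $\mathcal O=\Z_{(p)}$. By \cite{BK}, the cyclotomic quotients give the blocks of Ariki--Koike algebras, or of their degenerate versions, in quantum characteristic $e$. Fix a finite list of partitions with charges which contains the one-box partition of every residue, and let the $M_j$ be their level one Specht modules. Every simple module occurs in a product of one-box modules, so the spanning hypothesis holds.

A standard multitableau is a shuffle of standard tableaux. So $M_1^{\circ n_1}\circ\cdots\circ M_r^{\circ n_r}$ has the ungraded character of the Specht module of the multipartition having $n_j$ components of the $j$th kind. By Theorem \ref{thmB}, the multiplicities of the $L(b)$, $b\in B_w(\infty)$, in these Specht modules agree to exponential order in characteristics $0$ and $p$. There is no restriction on $p$ relative to the size of the multipartition.
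\end{examp}

\end{document}
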